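# Sequentialization and cut-elimination for expansion nets from one splitting lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expansion nets are McKinley's proof nets for classical propositional logic. His main results are that every correct net comes from a sequent proof, and that cuts can be eliminated by reductions on nets which preserve correctness. The original proofs depend on a theory of contiguous empires, kingdoms and the kingdom ordering. We prove both results, for the same nets and the same reductions, without that theory. A splitting tensor is found by a single minimal choice, using Edmonds's idea of shrinking blossoms. The subnets needed for erasing and copying are then consequences of splitting, and normalization follows by counting cuts. The proofs are self-contained.

## 1 Introduction

A proof net records a sequent proof while forgetting the order of independent inferences. Two theorems are needed before such records can stand in for proofs. *Sequentialization* says that a combinatorial criterion recognizes exactly the nets which come from proofs. *Cut-elimination* says that one can compute with nets without leaving that class. In classical logic the second is delicate: reduction must erase and copy subproofs, and a net does not display its subproofs.

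McKinley introduced expansion nets in [10] and established both theorems in [11]. In the terminology recalled below, his result is the following.

**Main Theorem** (McKinley). *Let $F$ be a proof structure, possibly with cuts, of type $\Gamma$.*

1. *$F$ is an expansion net if and only if it is correct.*
2. *If $F$ is an expansion net, so is the result of any cut-reduction step applied to $F$.*
3. *If $F$ is an expansion net, some sequence of these steps takes it to a cut-free expansion net whose type is a subsequent of $\Gamma$.*

The proof in [11] first constructs canonical subnets, then uses them to order the nodes of a net, and finally uses the order to find a splitting tensor and an uppermost cut. We go in the opposite direction. The splitting lemma is proved first, with no mention of subnets (Lemma 5). It supplies an induction principle for correct nets, which produces a subnet to erase (Lemma 9). A smallest subnet attached to a cut then gives a cut-free subnet to copy (Lemma 10). These are the only two existence statements that cut-elimination requires.

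### 1.1 Structure of the paper

Section 2 fixes notation. Section 3 reviews earlier proofs and identifies the ideas we take from them. Section 4 recalls expansion nets. Part 1 of the Main Theorem is proved in Section 5, and parts 2 and 3 in Section 6. No result from the literature is used in the proofs.

## 2 Preliminaries

### 2.1 Formulae

Formulae are built from atoms $a,\bar a,\dots$ and the constants $\top,\bot$ using $\land$ and $\lor$. We write $\bar A$ for the De Morgan dual of $A$. Atoms and constants have *rank* $1$, and a conjunction or disjunction has rank one more than the larger rank of its two arguments.

In each dual pair of atoms, call one *positive* and the other *negative*; the choice is immaterial. Conjunctions are positive and disjunctions negative. A *sequent* is a finite family of formula occurrences, and a *subsequent* is a subfamily.

### 2.2 Forests and paths

Forests are finite and rooted. We say *parent* and *child* where [11] says predecessor and successor, and we use the same letter for a tree and its root node. If $R$ is a root of $F$, or a set of roots, then $F-R$ is obtained by deleting just those nodes, so that their children become roots. Paths and cycles are undirected and do not repeat vertices.

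## 3 Existing proofs

The correctness criterion for expansion nets is that of Danos and Regnier [3], in its version for the Mix rule [6]. Any proof of the splitting lemma for multiplicative linear logic with Mix is therefore relevant to sequentialization. For cut-elimination in expansion nets we know only the proof in [11].

### 3.1 Kingdoms and empires

Splitting tensors and empires go back to Girard [8]. The empire and the kingdom of a node are the largest and smallest subnets having it as a root. They are studied in [2], and with Mix in [1].

McKinley [11] adds the *contiguous empire*. He gives it two inductive descriptions, proves them equivalent, and shows that they define a subnet. From this he derives the existence and contiguity of kingdoms. Splitting is obtained by following a switching path through roots which are maximal in the kingdom ordering. Normalization is a nested induction which tracks kingdoms and contiguous empires through reduction.

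Our erasable and copyable subnets do the jobs of empires and kingdoms, but need not be canonical. The arguments for the two logical reductions are the usual ones from linear logic, and lowering the rank of an uppermost cut is Gentzen's strategy [7].

### 3.2 Perfect matchings

Retoré [14] and Nguyễn [13] encode a proof structure as a graph with a perfect matching. Splitting then comes from Kotzig's theorem [9]: if a nonempty graph has exactly one perfect matching, that matching contains a bridge. A complete proof along these lines consists of the encoding, its properties, and a proof of Kotzig's theorem, such as Nenashev's [12] by counting edges and decomposing along a two-edge cut.

This is the work closest to Lemma 5. If the regions in that lemma are read as vertices and the roots between them as matching edges, its merging step is Edmonds's blossom shrinking [5]. We claim no new graph theory, and Nguyễn has already related blossoms to the kingdom ordering. The saving comes from matching only at the *roots*. Each immediate subtree of a root serves as a single vertex, whatever it contains. The inner nodes then need no encoding, and the tensor found is automatically a root. The invariant we maintain is McKinley's contiguity, applied to sets which need not be subnets.

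### 3.3 Cusp minimization

Di Guardia, Laurent, Tortora de Falco and Vaux Auclair [4] give an elementary proof of sequentialization which also avoids encodings. They prove a lemma reducing the number of cusps in a cycle, define an order on vertex-colour pairs, deduce a parametrized form of Yeo's theorem, and instantiate it to obtain a terminal splitting vertex. Their method yields other kinds of splitting vertex too, and extends to the additives. For the one kind needed here, Lemma 5 dispenses with both the cycle surgery and the order.

## 4 Expansion nets

The definitions in this section are those of [11], with minor changes of notation. *Wire variables* come in dual pairs $x,\bar x$, with $\bar{\bar x}=x$.

**Definition 1.** *Expansion trees* and *witnesses* are generated as follows.

- $1$ is a tree of type $\top$.
- If $s:A$ and $t:B$ are trees, then $s\lor t$ is a tree of type $A\lor B$. If $s:A$ is a tree and $B$ is any formula, then $s\lor *:A\lor B$ and $*\lor s:B\lor A$ are trees.
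- A wire variable is a witness for an atom of the same sign. If $s:A$ and $t:B$ are trees, then $s\otimes t$ is a witness for $A\land B$.
- A nonempty unordered sum $(w_1+\dots+w_n)$ of witnesses for $C$ is a tree of type $C$, called an *expansion*.

A *cut* $s\bowtie t$ is an unordered pair of trees of dual types. Its *rank* is the rank of those types.

A *typed forest* is a nonempty forest of expansion trees, witnesses and cuts, in which the wire variables are distinct and occur in dual pairs witnessing dual atoms. It is a *proof structure* if no root is a witness. The *type* of a proof structure is the sequent of the types of its roots other than cuts.

Proof structures are the e-annotated sequents of [11], with cuts allowed. In a proof structure the parent of every witness is an expansion. No tree has type $\bot$, so each cut has a *positive term* and a *negative term*, according to their types. The positive term is always an expansion.

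**Definition 2.** An *expansion net* is a proof structure derivable by the following rules.

$$
\frac{}{1:\top}\qquad
\frac{}{(\bar x):\bar a,\ (x):a}\qquad
\frac{F\qquad G}{F,\ G}\,\mathrm{Mix}\qquad
\frac{F,\ s:C,\ t:C}{F,\ s+t:C}\,\mathrm{C}
$$

$$
\frac{F,\ s:A,\ t:B}{F,\ s\lor t:A\lor B}\,\lor\qquad
\frac{F,\ s:A}{F,\ s\lor *:A\lor B}\,\lor_0\qquad
\frac{F,\ t:B}{F,\ *\lor t:A\lor B}\,\lor_1
$$

$$
\frac{F,\ s:A\qquad G,\ t:B}{F,\ G,\ (s\otimes t):A\land B}\,\land\qquad
\frac{F,\ s:A\qquad G,\ t:\bar A}{F,\ G,\ s\bowtie t}\,\mathrm{Cut}
$$

In the contraction rule, $C$ is an atom or a conjunction, and $s+t$ is the expansion containing the witnesses of both $s$ and $t$. The two premisses of a binary rule share no wire variables.

The *graph* of a typed forest has an edge from each non-root node to its parent, and an edge, called a *link*, between each pair of dual wire variables. We regard $*$ as part of the label of a unary disjunction. There are then three kinds of node:

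- *leaves*, namely $1$ and the wire variables;
- *switched nodes*, namely expansions and disjunctions;
- *joins*, namely the nodes $\otimes$ and $\bowtie$.

**Definition 3.** A path or cycle *turns* at a node if it contains the edges from that node to two of its children. It is *switching* if it turns only at joins. A typed forest is *correct* if it has no switching cycle.

This is the AC-correctness of [11]. A path or cycle survives some choice of one child per switched node exactly when it turns at no switched node, and the pendant $*$-nodes of [11] lie on no cycle. Note that a switched *root* can be neither on a switching cycle nor in the interior of a switching path.

*Example.* The structure $(\bar x+\bar y):\bar a,\ ((x)\otimes(y)):a\land a$ is correct, since its only cycle turns at the first root. The structure $((x)\otimes(\bar x)):a\land\bar a$ is not.

## 5 Splitting and subnets

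### 5.1 Splitting and sequentialization

**Theorem 4** (Sequentialization). *A proof structure is an expansion net if and only if it is correct.*

The difficulty is to find an inference $\land$ or Cut which can come last.

**Lemma 5** (Splitting). *Let $F$ be a correct typed forest which contains a join and has no switched root. Then some root $r$ is a join such that $F-r$ is a disjoint union of two typed forests, each containing one child of $r$.*

*Proof.* It suffices to find a root join $r$ lying on no cycle. The two forests are then the connected component of one child in $F-r$, and the rest of $F-r$. Roots which are leaves lie on no cycle, so delete them and their links. What remains is a nonempty forest $H$, with links, all of whose roots are joins.

Call a nonempty set $R$ of roots of $H$ *good* if the trees of $H-R$ can be grouped into disjoint *regions* such that:

1. each region contains exactly one node whose parent is in $R$, called its *base*;
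2. each node of a region is reached from the base by a switching path inside the region.

The set of all roots is good, with one tree per region. Fix a minimal good set $R$ and its regions.

If some region has no link to another region, then the only edge leaving it goes from its base to a member $r$ of $R$. That edge lies on no cycle. Since $r$ has degree two, neither does $r$, and we are done.

Suppose instead that every region has a link to another. From any region we can then step to a different one in two ways: along a link, or from base to base through a member of $R$. Take steps of the two kinds alternately, and stop the first time a region $B$ is revisited. The steps between the two visits form a ring of distinct regions.

Each region of the ring other than $B$ is attached to the ring by one step of each kind. By condition 2 we can *cross* it, in either direction, by a switching path between its base and the end of the link. Stringing such crossings together creates new turns only at members of $R$, which are joins.

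The two steps at $B$ cannot both pass through $R$, since they would lead to the same neighbour and so be consecutive. If they are of different kinds, then $B$ can be crossed as well, and we obtain a switching cycle. So both are links. The ring therefore avoids the parent of the base $b$ of $B$. Since its steps alternate, it passes through some other member of $R$.

Remove from $R$ the members on the ring, and merge them and the regions of the ring into one region with base $b$. Condition 1 still holds. For condition 2, consider a region $C\ne B$ of the ring. From $b$ we can reach either of the two links at $B$, and so go round the ring in either direction. One direction enters $C$ through its base, from which every node of $C$ can be reached. These paths also reach the removed members of $R$. We have found a smaller good set, a contradiction. ∎

*Proof of Theorem 4.* The axioms are correct. For each other rule, the conclusion is correct if and only if the premisses are. Indeed, the unary rules only add or merge switched roots, and in the conclusion of a binary rule every cycle lies within one premiss. In particular, expansion nets are correct.

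Conversely, let $F$ be correct. We use induction on the number of symbols $\lor,+,\otimes,\bowtie$ in $F$, where an expansion of $n$ witnesses has $n-1$ symbols $+$.

If some root is a disjunction, or an expansion of at least two witnesses, then $F$ follows by a unary rule from a smaller correct structure. Otherwise every root is $1$, a cut, or an expansion of one witness. If there is no join, $F$ follows from axioms by Mix. If there is a join, delete the expansion nodes at the roots, apply Lemma 5, and restore them. This displays $F$ as
$$G_1,\ G_2,\ (s\otimes t)\qquad\text{or}\qquad G_1,\ G_2,\ s\bowtie t,$$
where $G_1,s$ and $G_2,t$ are smaller correct proof structures. Apply the induction hypothesis, and then $\land$ or Cut. ∎

*Remark.* No rule removes a cut, so a cut-free net has a cut-free derivation. The proof also decides correctness in polynomial time. Apply the rules backwards as above, finding a splitting root by connectivity tests. There are linearly many steps, and each preserves and reflects correctness. The input is correct exactly when the procedure does not get stuck.

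### 5.2 Subnets to erase and to copy

**Definition 6.** A *substructure* of a typed forest $F$ is a nonempty set $E$ of nodes closed under children and links. A *detour* of $E$ is a switching path whose ends are in $E$ and whose interior is nonempty and disjoint from $E$. A *subnet* is a substructure with no detour.

A substructure $E$ is itself a typed forest, and is correct if $F$ is. Every edge leaving $E$ goes from a root of $E$ to its parent. Hence the ends of a detour are two distinct roots of $E$ which have parents in $F$. Our definition therefore agrees with that of [11], which asks that switching paths between roots of $E$ stay in $E$.

**Lemma 7.** *Let $E$ be a subnet of a typed forest $F$.*

- (a) *A switching path with both ends in $E$, or a switching cycle meeting $E$, lies in $E$.*
- (b) *A subnet of $E$ is a subnet of $F$.*
- (c) *If $E$ meets both immediate subtrees of a join, it contains the join.*

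*Proof.* For (a), a maximal segment outside $E$, together with its two neighbours, would be a detour. The neighbours are distinct even on a cycle, as no node of $E$ has two edges leaving $E$. Part (b) follows from (a). So does (c), applied to the tree path between two nodes of $E$, one in each subtree. ∎

The next definition names the side conditions of the two structural reductions in [11].

**Definition 8.** Let $t$ be a child of a join in $F$, and let $E$ be a subnet having $t$ as a root.

- $E$ is *erasable at $t$* if each of its other roots is a root of $F$, or has a switched parent with a child outside $E$.
- $E$ is *copyable at $t$* if each of its other roots is a witness or a cut.

**Lemma 9.** *If $t$ is a child of a join in a correct typed forest $F$, then $F$ has a subnet erasable at $t$.*

*Proof.* We use induction on the number of nodes.

Suppose that $F$ has a switched root $r$. Take $E_0$ erasable at $t$ in $F-r$. Let $E=E_0\cup\{r\}$ if all children of $r$ are in $E_0$, and $E=E_0$ otherwise. Either way the condition on roots holds. A detour of $E$ can neither end at $r$ nor pass through it, so it would be a detour of $E_0$ in $F-r$.

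Otherwise Lemma 5 gives a root join $r$ and a decomposition of $F-r$ into $F_1$ and $F_2$, say with $t\in F_1$. Let $u$ be the child of $r$ in $F_1$. The edge $ur$ is the only edge leaving $F_1$. If $u=t$, take $E=F_1$.

If $u\neq t$, the parent of $t$ lies in $F_1$, and we take $E_0$ erasable at $t$ in $F_1$. Let $E=E_0\cup\{r\}\cup F_2$ if $u\in E_0$, and $E=E_0$ otherwise. The condition on roots holds, since $u$ is not a root of $E$ and any new root of $E$ is a root of $F$. A detour of $E$ has both ends in $F_1$. As only one edge leaves $F_1$, it stays in $F_1$, where it would be a detour of $E_0$. ∎

**Lemma 10.** *If a correct typed forest contains a cut, then it has a cut-free subnet which is copyable at the negative term of some cut.*

*Proof.* Consider the pairs $(t,E)$ where $t$ is the negative term of a cut and $E$ is a subnet having $t$ as a root. Such pairs exist by Lemma 9. Choose one in which $E$ has the fewest nodes.

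If $E$ contained a cut, Lemma 9 applied inside $E$ would give a subnet of $E$ having the negative term of that cut as a root, and so omitting the cut node. If $E$ had a root $u\ne t$ which is switched or is the leaf $1$, then $E-u$ would be a subnet of $E$ having $t$ as a root. By Lemma 7(b), either possibility contradicts minimality. ∎

## 6 Cut-elimination

### 6.1 The reduction steps

We state McKinley's four reductions and check that they preserve correctness, for every subnet allowed by the side conditions. Throughout, $F$ is a correct proof structure and $F'$ is the result of the step. The cut being reduced is written with its positive term on the left.

**Proposition 11** (Logical cut, $\land/\lor$). *Replace a cut $(s_1\otimes s_2)\bowtie(t_1\lor t_2)$ of $F$, where neither $t_i$ is $*$, by the cuts $s_1\bowtie t_1$ and $s_2\bowtie t_2$. Then $F'$ is a correct proof structure of the same type as $F$.*

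*Proof.* A switching cycle of $F'$ must pass through a new cut. Deleting the new cut nodes from it leaves one or two paths. One of these joins some $s_i$ to another of $s_1,s_2,t_1,t_2$. In $F$, the tree path between these two nodes turns at $\otimes$ or at $\bowtie$, and so completes a switching cycle. This is impossible. ∎

**Proposition 12** (Logical cut, atomic). *Delete a cut $(x)\bowtie t$ of $F$, where $x$ is a wire variable of either sign, and replace $\bar x$ by the witnesses of $t$ in the expansion $e$ containing it. Then $F'$ is a correct proof structure of the same type as $F$.*

*Proof.* Write $c$ for the cut node. We have $e\ne t$, since otherwise $x,(x),c,t,\bar x$ would be a switching cycle. As $e$ and $t$ have the same type, $F'$ is a proof structure of the same type as $F$.

The new edges join the witnesses $y$ of $t$ to the switched node $e$, so a switching cycle of $F'$ uses at most one of them. Replacing such an edge by the path $y,t,c,(x),x,\bar x,e$ would give a switching cycle of $F$. ∎

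**Proposition 13** (Structural cut, contraction). *Let $s\bowtie t$ be a cut of $F$, where $s=s^1+s^2$, and let $E$ be copyable at $t$. Replace $E$ by two copies $E^1,E^2$ with fresh wire variables, and the cut by $s^1\bowtie t^1$ and $s^2\bowtie t^2$. Replace each witness root $w$ of $E$, in the expansion containing it, by $w^1+w^2$. Then $F'$ is a correct proof structure of the same type as $F$, and each $E^i$ is copyable at $t^i$.*

*Proof.* Write $c$ for the old cut node. By Lemma 7(c), $E$ is disjoint from the tree $s$, so $F'$ is a well-formed proof structure of the same type as $F$.

Let $O$ consist of the nodes of $F$ outside $E$, other than the two nodes $c$ and $s$. It contains the parent of each witness root of $E$, and it induces the same graph in $F$ and in $F'$. In $F'$, an edge leaving $O$ leads either to a copy of a witness root of $E$, or from a child of $s^1$ or $s^2$ to its parent.

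Suppose that $E^i$ has a detour. At least one of its two ends is a copy $w^i$ of a witness root. Follow the detour from $w^i$ into $O$, until it first leaves $O$.

- Suppose it arrives at a copy of a witness root $v$. Then $v\ne w$, since otherwise the path would turn at the parent of $w$, which is an expansion. Read in $F$, this part of the path is a detour of $E$ from $w$ to $v$.
- Suppose it arrives at $s^1$ or $s^2$. Read in $F$, this part of the path leads from $w$ to $s$ through a child of $s$. Extended by $c$ and $t$, it is a detour of $E$.

Both cases are impossible. So each $E^i$ is a subnet of $F'$, and hence is copyable at $t^i$.

By Lemma 7(a), a switching cycle of $F'$ meeting $E^i$ would lie in $E^i$, and so be a copy of one in $F$. A switching cycle avoiding both copies avoids the cut nodes $s^i\bowtie t^i$. It therefore avoids the nodes $s^i$, where it would have to turn. Thus it lies in $O$, and is again a switching cycle of $F$. ∎

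**Proposition 14** (Structural cut, weakening). *Let $(s_1\otimes s_2)\bowtie(t\lor *)$ be a cut of $F$, and let $E$ be erasable at $s_2$. Replace the cut by $s_1\bowtie t$ and delete $E$, writing $*$ for any deleted child of a surviving disjunction. Then $F'$ is a correct proof structure whose type is a subsequent of the type of $F$. The same holds for $*\lor t$, with $s_1$ and $s_2$ exchanged.*

*Proof.* Since $s_2$ is a root of $E$, neither of the two displayed joins is in $E$. By Lemma 7(c), $E$ is disjoint from the trees $s_1$ and $t\lor *$.

Wire variables are deleted in dual pairs. By erasability, a surviving node with a child in $E$ is switched and keeps another child, so it retains its type. Hence $F'$ is a proof structure, and its type omits only the types of deleted roots. A switching cycle of $F'$ would give one of $F$ on reinserting, if it passes through the new cut, the three nodes $\otimes$, $+$ and $\lor$. ∎

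With Theorem 4, these propositions prove part 2 of the Main Theorem.

*Example.* Consider the net
$$(\bar x):\bar a,\quad ((x)\otimes(y))\bowtie((\bar u)\lor *),\quad (u):a,\quad ((\bar y)\otimes(z)):\bar b\land d,\quad(\bar z):\bar d .$$
The trees $(y)$, $((\bar y)\otimes(z))$ and $(\bar z)$ form a subnet erasable at $(y)$. Proposition 14 leaves $(\bar x),\ (x)\bowtie(\bar u),\ (u)$, and Proposition 12 turns this into an axiom of type $\bar a,a$.

### 6.2 The cut-elimination theorem

Call a cut *simple* if its positive term has exactly one witness. Every simple cut can be reduced by Proposition 11, 12 or 14, with Lemma 9 supplying the subnet in the last case. The step replaces the cut by at most two cuts of lower rank, and may delete other cuts.

Any other simple cut which survives such a step remains simple. The only expansion that can gain witnesses is $e$ in Proposition 12, and its type is negative.

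**Lemma 15** (Principal lemma). *Let $F$ be a correct proof structure containing a cut. For some $k$, $F$ reduces to a structure with fewer cuts of rank $k$, and with no more cuts of any higher rank.*

*Proof.* By Lemma 10, choose a cut $s\bowtie t$ with a cut-free subnet $E$ copyable at its negative term $t$. Let $k$ be the rank of this cut, and let $s$ have $n$ witnesses.

Apply Proposition 13 a total of $n-1$ times, each time separating one witness from what remains of $s$. The first step copies $E$. Each later step copies the copy of $E$ facing the remaining witnesses, which is copyable by the same proposition. As $E$ is cut-free, no other cut is duplicated. Thus $s\bowtie t$ has been replaced by $n$ simple cuts of rank $k$.

Now reduce these simple cuts in turn, skipping any which have been deleted. They all disappear, and only cuts of rank less than $k$ are created. ∎

**Theorem 16** (Cut-elimination). *Every expansion net of type $\Gamma$ reduces to a cut-free expansion net whose type is a subsequent of $\Gamma$.*

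*Proof.* Let $K$ bound the ranks of the cuts in the net, and let $n_k$ be the number of cuts of rank $k$. Each application of Lemma 15 decreases $(n_K,\dots,n_1)$ lexicographically, so finitely many applications remove all cuts. By Propositions 11–14 the result is correct, and its type is a subsequent of $\Gamma$. By Theorem 4 it is an expansion net. ∎

## 7 Conclusion

Sequentialization, polynomial-time checking and cut-elimination for expansion nets all rest on Lemma 5. Once splitting is available, the subnets required by the reductions come from one induction and one minimal choice.

The finer results of [11], which describe canonical subnets and locate the effect of a reduction relative to them, are not needed for these theorems, and we have not reproved them. The termination argument does accept any choice of erasable subnets, so it leaves room for a canonical one. As in [11], the normalization obtained is weak, and no claim is made about arbitrary reduction sequences.
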